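\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,textwidth=155mm,textheight=235mm]{geometry}
\usepackage{amssymb,mathtools,microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Pn}{\mathcal P_n}
\newcommand{\Om}{\Omega}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\capa}{cap}
\title[The sharp area--inradius constant of lemniscates]{Half of a disk: the sharp asymptotic area--inradius constant of polynomial lemniscates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Let $K_n$ be the least constant such that every lemniscate $\{z:|p(z)|<1\}$ of degree $n$ and inradius $\rho$ has area at most $K_n\rho^2$. Solynin and Williams showed that $K_n$ is finite, and Krishnapur, Lundberg, and Ramachandran showed that $K_n=O(n^2)$. We prove $K_n/n^2\to2/\pi$, with a power saving in the error. Thus $z^n-1$ is asymptotically extremal among all polynomials. We also prove that every nearly extremal lemniscate fills a round disk with density one half. The inradius bounds the exponents of the local exponential tangents of $\log|p|$ from below. A flux estimate then places most of the lemniscate in a set of perimeter about $4n\rho$ at most, of which it can occupy only half.
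\end{abstract}
\maketitle

\section{Introduction}
For $n\ge2$, let $\Pn$ denote the set of all complex polynomials of degree $n$. Write $m$ for planar Lebesgue measure and $B(a,r)$ for the open disk of radius $r$ about $a$. For $p\in\Pn$, put
\begin{align}
 \Om_p&=\{z\in\C:|p(z)|<1\},\notag\\
 \rho(p)&=\sup\{r>0:B(a,r)\subset\Om_p\text{ for some }a\in\C\},
 \qquad K_n=\sup_{p\in\Pn}\frac{m(\Om_p)}{\rho(p)^2}.
 \label{eq:definitions}
\end{align}
Neither the zeros nor the leading coefficient is restricted, so every sublevel set of every polynomial of degree $n$ is included. The quotient in~\eqref{eq:definitions} is invariant under complex affine changes of the variable.

\emph{Earlier work and attribution.}
Cuenya and Levis conjectured that $K_n$ is finite~\cite{CL}. Solynin and Williams proved this in 2009 and raised the question of the size of the best constant~\cite{SW}. Krishnapur, Lundberg, and Ramachandran confirmed the order of growth that Solynin and Williams had conjectured, by proving $K_n=O(n^2)$~\cite{KLR}. Their argument passes through the length of $\partial\Om_p$ and gives an explicit coefficient that is far from sharp. To our knowledge this is the best previous bound, and neither the value nor the existence of $\lim K_n/n^2$ was known.

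Several neighboring extremal problems for monic polynomials have recently been resolved; see~\cite{Pendyala} for the order of the minimal area and~\cite{Tao,Zhang} for the maximal length. The work closest to ours in method is that of Geng and Qiu~\cite{GQ}. They showed that the least inradius for monic polynomials with zeros in the closed unit disk is asymptotic to $\pi/(2n)$. We take from them the central idea: under a small-inradius hypothesis one looks for an exponential tangent, and the strip where the tangent has negative real part compares its exponent with the inradius. In their setting the zeros concentrate on a circle, and reflection in that circle bounds the exponent. No circle is given here, so we construct tangents at most points of the lemniscate and control their exponents on average. Local approximation by exponentials is classical in Wiman--Valiron theory. Integration by parts involving $p''/p'-p'/p$ was used for the length problem by Fryntov and Nazarov~\cite{FN} and by Tao~\cite{Tao}.

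Throughout the paper,
\[
 \delta_n=\left(\frac{\log n}{n}\right)^{1/3}.
\]
The main theorem identifies the leading coefficient of $K_n$.

\begin{theorem}\label{thm:main}
The constants in~\eqref{eq:definitions} satisfy
\[
 \lim_{n\to\infty}\frac{K_n}{n^2}=\frac2\pi.
\]
More precisely, there is an absolute constant $C$ such that
\begin{equation}\label{eq:main}
 \frac2\pi\,n^2\le K_n\le\left(\frac2\pi+C\delta_n\right)n^2\qquad(n\ge2).
\end{equation}
\end{theorem}

Equivalently, every lemniscate of degree $n$ contains a disk of radius $(\sqrt{\pi/2}-o(1))\sqrt{m(\Om_p)}/n$, and $\sqrt{\pi/2}$ cannot be increased. The theorem does not give the exact value of $K_n$ at a fixed degree, and we do not claim that the error term is optimal.

The lower bound comes from $z^n-1$, whose $n$ lobes occupy about half of the unit disk. Every nearly extremal lemniscate has the same appearance on a large scale.

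\begin{theorem}\label{thm:stability}
Let $\varepsilon\ge0$, and let $p\in\Pn$ satisfy $m(\Om_p)\ge(2/\pi-\varepsilon)n^2\rho(p)^2$. There is a disk $D$ of radius $2n\rho(p)/\pi$ such that, for every convex set $V\subset\C$,
\[
 \left|m(\Om_p\cap V)-\tfrac12m(D\cap V)\right|
 \le C(\varepsilon+\delta_n)^{1/2}\,m(D).
\]
The constant $C$ is absolute.
\end{theorem}

The proof has two further consequences. The first is a sharp reverse Faber--Krahn inequality for lemniscates. The second halves P\'olya's bound $m(\Om_p)\le\pi$ for monic polynomials once $\rho(p)=o((n\log n)^{-1/2})$. Let $\Lambda(p)$ be the first Dirichlet eigenvalue of the Laplacian on $\Om_p$.

\begin{corollary}\label{cor:consequences}
\textup{(a)} One has $\displaystyle\lim_{n\to\infty}n^{-2}\sup_{p\in\Pn}\Lambda(p)\,m(\Om_p)=\pi/2$.

\textup{(b)} There is an absolute constant $C$ such that every monic $p\in\Pn$ satisfies
\[
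 m(\Om_p)\le\frac\pi2+C\bigl(\rho(p)^2\,n\log n\bigr)^{1/3}+\frac Cn .
\]
The term $\pi/2$ cannot be decreased.
\end{corollary}

We outline the argument with $\rho(p)=1$. Put $h=\log|p|$ and $\lambda=p''/p'-p'/p$. Near most points $z\in\Om_p$, the function $h(z+\zeta)$ is close to a constant plus $\Re(\beta e^{\lambda(z)\zeta})$. The constant cannot be appreciably negative, because $\Om_p$ would then contain a large disk on the side where the exponential decays. Hence the local density of $\Om_p$ is at most about one half. On the side where the exponential grows, $\Om_p$ contains pieces of strips of width almost $\pi/|\lambda|$. Hence $|\lambda|$ is at least about $\pi/2$.

To combine these local facts, we construct a function $\Theta$ that records the logarithmic size of $h$ without its oscillation. Up to a controlled error, $\nabla\Theta$ either vanishes or equals $\nabla\log|p'/p|$, and in the second case its length is at least $\pi/2$. The flux of $\nabla\log|p'/p|$ is at most $2\pi n$, since $p$ has fewer than $n$ critical points. A suitable sublevel set of $\Theta$ therefore has perimeter at most about $4n$, and so area at most about $4n^2/\pi$. Half of this number is the bound in Theorem~\ref{thm:main}.

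\section{Exponential tangents and the exceptional set}\label{sec:tangent}
Fix $p\in\Pn$. List the zeros of $p$ and the zeros of $p'$, with multiplicity, as $w_1,\ldots,w_N$, where $N=2n-1$. Let $Z$ be the set of these points. On $\C\setminus Z$, define
\[
 h=\log|p|,\qquad \varphi=\frac{p'}p,\qquad
 \lambda=\frac{\varphi'}\varphi,\qquad
 \sigma(z)=\Bigl(\sum_{j=1}^N|z-w_j|^{-2}\Bigr)^{1/2}.
\]
Where $\lambda\ne0$, we also put $\beta=\varphi/\lambda$. We have $\lambda(z)=\sum_j\pm(z-w_j)^{-1}$ and $|z-w_j|\ge1/\sigma(z)$ for every $j$. Differentiation and the Cauchy--Schwarz inequality therefore give
\begin{equation}\label{eq:basic}
 |\lambda'|\le\sigma^2,\qquad |\nabla\sigma|\le\sigma^2,\qquad |\varphi|\le\sqrt n\,\sigma .
\end{equation}
If $|\zeta|\le1/(2\sigma(z))$, then $|z+\zeta-w_j|\ge|z-w_j|/2$ for every $j$. Thus $z+\zeta\notin Z$ and
\begin{equation}\label{eq:nearby}
 |\lambda'(z+\zeta)|\le4\sigma(z)^2 .
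\end{equation}
The function $\sigma$ will bound all local errors. We first show that it is rarely large.

\begin{lemma}[Size of the exceptional set]\label{lem:sigma}
There is an absolute constant $C$ such that, for $\kappa>0$ and measurable $S\subset\C$,
\[
 m(\{\sigma\ge\kappa\})\le\frac{Cn\log n}{\kappa^2},\qquad
 \int_S\sigma\,dm\le C\bigl(m(S)\,n\log n\bigr)^{1/2}.
\]
\end{lemma}
\begin{proof}
Put $r_1=1/\kappa$ and $r_2=\sqrt{2N}/\kappa$. The disks $B(w_j,r_1)$ have total area at most $\pi N/\kappa^2$. The terms with $|z-w_j|>r_2$ contribute at most $\kappa^2/2$ to $\sigma(z)^2$. Outside the disks, $\sigma(z)\ge\kappa$ therefore implies
\[
 \sum_j|z-w_j|^{-2}\,\mathbf 1_{\{r_1\le|z-w_j|\le r_2\}}\ge\kappa^2/2 .
\]
The left side has integral $\pi N\log(2N)$ over $\C$. Chebyshev's inequality gives $m(\{\sigma\ge\kappa\})\le M/\kappa^2$, with $M=\pi N(1+2\log(2N))$. It follows that
\[
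 \int_S\sigma\,dm\le\int_0^\infty\min\{m(S),M/\kappa^2\}\,d\kappa=2\sqrt{M\,m(S)}.\qedhere
\]
\end{proof}

\begin{lemma}[Exponential tangent]\label{lem:tangent}
Let $z\notin Z$ and $\lambda(z)\ne0$. Write $\lambda,\beta,\sigma$ for the values at $z$, and put $\tau=\sigma/|\lambda|$. If $\tau|w|\le1/2$, then
\begin{equation}\label{eq:phi-tangent}
 \left|\frac{\varphi(z+w/\lambda)}{\varphi(z)e^w}-1\right|\le4\tau^2|w|^2
\end{equation}
and
\begin{equation}\label{eq:h-tangent}
 \bigl|h(z+w/\lambda)-h(z)-\Re\bigl(\beta(e^w-1)\bigr)\bigr|
 \le4\tau^2|\beta|\int_{[0,w]}|u|^2e^{\Re u}\,|du| .
\end{equation}
\end{lemma}
\begin{proof}
The function $\varphi$ has a holomorphic logarithm on $B(z,1/\sigma)$. By Taylor's formula and~\eqref{eq:nearby},
\[
 |\log\varphi(z+w/\lambda)-\log\varphi(z)-w|\le2\tau^2|w|^2\le\tfrac12 .
\]
Since $|e^v-1|\le2|v|$ for $|v|\le1/2$, this proves~\eqref{eq:phi-tangent}. To obtain~\eqref{eq:h-tangent}, insert that estimate into
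\[
 h(z+w/\lambda)-h(z)=\Re\int_{[0,w]}\frac{\varphi(z+u/\lambda)}{\lambda}\,du .\qedhere
\]
\end{proof}

\section{Bounded inradius and the shape of the tangents}\label{sec:shape}
For the eigenvalue statement we need elongated test sets as well as disks. Fix $L\ge0$. A \emph{stadium of radius $r$} is the open $r$-neighborhood of a closed segment of length $Lr$. Let $\rho_L(p)$ be the supremum of the radii of the stadia contained in $\Om_p$. Then $\rho_0=\rho$ and $\rho_L\le\rho\le(1+L/2)\rho_L$. Only $L=0$ is needed for Theorems~\ref{thm:main} and~\ref{thm:stability}.

In Sections~\ref{sec:shape}--\ref{sec:half} we dilate the variable so that
\begin{equation}\label{eq:normal}
 \rho_L(p)=1,\qquad\text{and hence}\qquad\rho(p)\le1+L/2 .
\end{equation}
All constants in these sections depend only on $L$. The value of $C$ may change from line to line.

\begin{lemma}[A polynomial bound at a higher level]\label{lem:crude}
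Under~\eqref{eq:normal}, one has $m(\{|p|<e^2\})\le Cn^5$.
\end{lemma}
\begin{proof}
We use two classical inequalities for a continuum $X$ of positive logarithmic capacity:
\[
 \max_X|p'|\le\frac{en^2}{2\capa X}\max_X|p|,\qquad m(X)\le\pi(\capa X)^2 .
\]
The first is due to Pommerenke~\cite{Pom}, and the second to P\'olya; see~\cite[Section~5.3]{Ransford}.

Let $X$ be the closure of a component of $\{|p|<e^2\}$. By the minimum modulus principle, the component contains a zero $z_0$ of $p$. On $X$ we have $|p'|\le M:=e^3n^2/(2\capa X)$. A ray from $z_0$ stays in $X$ until it first meets $\{|p|=1\}$, so $B(z_0,1/M)\subset\Om_p$. By~\eqref{eq:normal}, $\capa X\le Cn^2$, and therefore $m(X)\le Cn^4$. There are at most $n$ components.
\end{proof}

The next lemma is a quantitative version of the strip argument in~\cite[Section~6]{GQ}. It uses the side on which the tangent grows.

\begin{lemma}[Lower bound for the exponent]\label{lem:width}
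There are constants $C_1>0$ and $\tau_0\in(0,1)$, with $C_1\tau_0\le1/2$, for which the following holds. If $\sigma\le\tau_0|\lambda|$ and $h\le3|\beta|$ at a point $z\notin Z$, then at that point
\begin{equation}\label{eq:width}
 |\lambda|\ge\frac\pi2-C_1\frac\sigma{|\lambda|}\ge1 .
\end{equation}
\end{lemma}
\begin{proof}
Put $\tau=\sigma/|\lambda|$ and $x_0=\log(1/\tau)>0$. Choose $y_0\in[-\pi,\pi]$ with $\beta e^{iy_0}=-|\beta|$. Consider the points $w=x+iy$ with
\[
 x_0\le x\le x_0+2L+4,\qquad |y-y_0|\le\pi/2 .
\]
They satisfy $|w|\le x_0+2L+9$, so $\tau|w|\le1/2$ if $\tau_0$ is small. Also, $h(z)-\Re\beta\le4|\beta|\le4\tau|\beta|e^x$. By~\eqref{eq:h-tangent},
\[
 \frac{h(z+w/\lambda)}{|\beta|e^x}
 \le-\cos(y-y_0)+4\tau+4\tau^2(x_0+2L+9)^3
 \le-\cos(y-y_0)+\tfrac12C_1\tau .
\]
Here $C_1$ depends only on $L$, because $\tau(\log(1/\tau)+2L+9)^3$ is bounded on $(0,1)$. Decrease $\tau_0$ so that $C_1\tau_0\le1/2$.

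Since $\sin(C_1\tau)>C_1\tau/2$, the right side is negative for $|y-y_0|\le\pi/2-C_1\tau$. This smaller rectangle contains a stadium of radius $\pi/2-C_1\tau$. Its image under $w\mapsto z+w/\lambda$ lies in $\Om_p$. Thus~\eqref{eq:normal} gives $(\pi/2-C_1\tau)/|\lambda|\le1$.
\end{proof}

At points of $\Om_p$, the side on which the tangent decays restricts the argument of $\beta$.

\begin{proposition}[Exponent and phase inside the lemniscate]\label{prop:phase}
There is a constant $\kappa_0\in(0,1/216]$ such that, at every $z\in\Om_p\setminus Z$ with $\sigma(z)\le\kappa_0$,
\begin{equation}\label{eq:phase}
 |\lambda|\ge1,\qquad \Re\beta\le2\sigma|\beta|,\qquad |h|\le2|\beta| .
\end{equation}
\end{proposition}
\begin{proof}
Suppose first that $\sigma>\tau_0|\lambda|$, and put $r=\tau_0/(10\sigma)$. For $|\zeta|\le r$, Taylor's formula and~\eqref{eq:nearby} give
\[
 |\log\varphi(z+\zeta)-\log\varphi(z)|\le|\lambda|r+2\sigma^2r^2\le\tfrac{3}{25}.
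\]
Hence $|\varphi(z+\zeta)-\varphi(z)|\le|\varphi(z)|/4$, and integration yields
\[
 h(z+\zeta)\le h(z)+\Re(\varphi(z)\zeta)+\tfrac14|\varphi(z)\zeta| .
\]
As $h(z)<0$, the right side is negative in the sector $0<|\zeta|\le r$, $|\arg(-\varphi(z)\zeta)|\le\pi/3$. This sector contains a disk of radius $r/4\ge\tau_0/(40\kappa_0)$, which contradicts~\eqref{eq:normal} if $\kappa_0$ is small. Therefore $\sigma\le\tau_0|\lambda|$, and Lemma~\ref{lem:width} gives $|\lambda|\ge1$. In particular, $\tau=\sigma/|\lambda|\le\sigma$.

Now put $R=2+L/2$ and $x_1=\log(1/\sigma)$. Let $W$ be the disk with center $-(x_1+2R|\lambda|)$ and radius $R|\lambda|$. For $w\in W$,
\[
 |e^w|\le\sigma,\qquad \Re w\le-|w|/3,\qquad \tau|w|\le\sigma(x_1+3R)\le\tfrac12,
\]
where the last inequality holds if $\kappa_0$ is small. The image of $W$ under $w\mapsto z+w/\lambda$ is a disk of radius $R>\rho(p)$. It therefore contains a point where $h\ge0$. At the corresponding $w$, the integral in~\eqref{eq:h-tangent} is at most $\int_0^\infty t^2e^{-t/3}\,dt=54$. Consequently
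\[
 0\le h(z)-\Re\beta+(\sigma+216\sigma^2)|\beta|\le h(z)-\Re\beta+2\sigma|\beta| .
\]
Together with $h(z)<0$, this proves the remaining two inequalities.
\end{proof}

\section{An envelope for the logarithmic modulus}\label{sec:envelope}
We need a function whose sublevel sets surround the lemniscate without following its individual strips. Each tangent in~\eqref{eq:h-tangent} has a constant term $h-\Re\beta$ and an amplitude $|\beta|$. We take the larger of the two, after modifying them where $\lambda$ is very small or large. On $\C\setminus Z$, set
\[
 \mu=(|\lambda|^2+\sigma^2)^{1/2},\qquad
 a=h-\frac{\Re(\varphi\overline\lambda)}{\mu^2},\qquad
 b=\frac{|\varphi|}{\min\{1,\mu\}},\qquad
 \Theta=\log\max\{|a|,b\}.
\]
Both $\mu$ and $b$ are positive, so $\Theta$ is locally Lipschitz on $\C\setminus Z$. Define
\[
 E=\{|a|\le b\},\qquad S_s=\{\Theta<s\},\qquad A(s)=m(S_s).
\]
Since $|h|\le|a|+|\varphi|/\mu\le2e^\Theta$, Lemma~\ref{lem:crude} gives
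\begin{equation}\label{eq:start}
 S_0\subset\{|p|<e^2\},\qquad A(0)\le Cn^5 .
\end{equation}

\begin{lemma}[Gradient of the envelope]\label{lem:gradient}
Almost everywhere,
\begin{equation}\label{eq:gradient}
 \nabla\Theta=\mathbf 1_E\nabla\log|\varphi|+\mathcal R,\qquad
 |\mathcal R|\le\frac{6\sigma}{\max\{1,|\lambda|\}} .
\end{equation}
Moreover,
\begin{equation}\label{eq:dichotomy}
 |\lambda|\le\frac2\pi|\lambda|^2+C\sigma\qquad\text{on }E .
\end{equation}
\end{lemma}
\begin{proof}
Let $\partial_v$ denote the derivative in the direction of a complex number $v$ of modulus one, and put $\nu=\overline\lambda/\mu^2$. By~\eqref{eq:basic},
\[
 |\partial_v\mu|\le\frac{|\lambda|\sigma^2+\sigma^3}{\mu}\le2\sigma^2,\qquad
 |\partial_v\nu|\le\frac{\sigma^2}{\mu^2}+\frac{4|\lambda|\sigma^2}{\mu^3}\le\frac{5\sigma^2}{\mu^2}.
\]
We have $\partial_vh=\Re(\varphi v)$, $\partial_v\varphi=\varphi\lambda v$, and $1-\lambda\nu=\sigma^2/\mu^2$. Therefore
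\[
 \partial_va=\frac{\sigma^2}{\mu^2}\Re(\varphi v)-\Re(\varphi\,\partial_v\nu),
 \qquad |\nabla a|\le\frac{6|\varphi|\sigma^2}{\mu^2}.
\]
Outside $E$ we have $\Theta=\log|a|$, so $|\nabla\Theta|\le|\nabla a|/b\le6\sigma^2\min\{1,\mu\}/\mu^2$. Almost everywhere on $E$,
\[
 \nabla\Theta=\nabla\log|\varphi|-\nabla\log\min\{1,\mu\}.
\]
The last term vanishes almost everywhere on $\{\mu\ge1\}$, and its length is at most $2\sigma^2/\mu$ on $\{\mu<1\}$. In every case,
\[
 |\mathcal R|\le\frac{6\sigma^2\min\{1,\mu\}}{\mu^2}\le\frac{6\sigma}{\max\{1,\mu\}},
\]
because $\sigma\le\mu$. Since $|\lambda|\le\mu$, this proves~\eqref{eq:gradient}.

Inequality~\eqref{eq:dichotomy} is immediate if $|\lambda|\ge\pi/2$ or $\sigma>\tau_0|\lambda|$. At any other point of $E$,
\[
 h\le b+\frac{|\varphi|}{\mu}\le\frac{|\varphi|}{\min\{1,|\lambda|\}}+|\beta|
 \le\Bigl(\frac\pi2+1\Bigr)|\beta|\le3|\beta| .
\]
Lemma~\ref{lem:width} applies there. Multiplying the first inequality in~\eqref{eq:width} by $2|\lambda|/\pi$ gives~\eqref{eq:dichotomy}.
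\end{proof}

\section{The flux bound and the area of the envelope}\label{sec:flux}
We write $\Per$ for the distributional perimeter of a measurable set. The coarea formula for $W^{1,1}$ functions and the isoperimetric inequality $\Per(S)^2\ge4\pi m(S)$ are used in their standard forms~\cite{AFP,Maggi}.

\begin{proposition}[Mean perimeter]\label{prop:perimeter}
There is a constant $C_2$ such that, for $s\le0$ and $T>0$,
\begin{equation}\label{eq:perimeter}
 \frac1T\int_{s-T}^s\Per(S_t)\,dt
 \le4n+\frac{C_2}T\Bigl(\bigl(A(s)-A(s-T)\bigr)\,n\log n\Bigr)^{1/2}.
\end{equation}
\end{proposition}
\begin{proof}
Put
\[
 \chi=\min\Bigl\{1,\max\Bigl\{0,\frac{s-\Theta}T\Bigr\}\Bigr\},\qquad
 H=\{s-T<\Theta<s\},\qquad \psi=\log|\varphi| .
\]
Then $\nabla\chi=-T^{-1}\mathbf 1_H\nabla\Theta$ almost everywhere, and $|\nabla\psi|=|\lambda|$. The function $\chi$ is bounded and locally Lipschitz off the finite set $Z$. It has bounded support by~\eqref{eq:start}, and its gradient is dominated by the locally integrable function $(|\lambda|+6\sigma)/T$. Thus $\chi\in W^{1,1}(\C)$. By the coarea formula, the left side of~\eqref{eq:perimeter} equals $\int|\nabla\chi|\,dm$.

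\emph{The flux.}
Let $U_r$ be the complement of the closed disks of a small radius $r$ about the points of $Z$. Since $\psi$ is harmonic off $Z$, Green's formula gives
\[
 -\int_{U_r}\nabla\chi\cdot\nabla\psi\,dm
 =\sum_{w\in Z}\int_{|z-w|=r}\chi\,\frac{\partial\psi}{\partial r}\,|dz| ,
\]
where the derivative is taken in the direction away from $w$. If $\varphi$ has order $k_w\in\mathbb Z$ at $w$, then $\partial\psi/\partial r=k_w/r+O(1)$ as $r\to0$, with $p$ fixed. The positive orders have sum at most $n-1$, and $0\le\chi\le1$. The upper limit of the right side is therefore at most $2\pi n$.

By~\eqref{eq:gradient},
\[
 -\nabla\chi\cdot\nabla\psi\ge T^{-1}\mathbf 1_H\bigl(\mathbf 1_E|\lambda|^2-6\sigma\bigr).
\]
The function $\sigma$ is integrable on $H$. Letting $r\to0$ and using monotone convergence, we obtain
\begin{equation}\label{eq:flux}
 \frac1T\int_{H\cap E}|\lambda|^2\,dm\le2\pi n+\frac6T\int_H\sigma\,dm .
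\end{equation}

\emph{From flux to length.}
Apply~\eqref{eq:gradient}, \eqref{eq:dichotomy}, and~\eqref{eq:flux} in this order:
\begin{align*}
 \int|\nabla\chi|\,dm
 &\le\frac1T\int_H\bigl(\mathbf 1_E|\lambda|+6\sigma\bigr)\,dm\\
 &\le\frac2{\pi T}\int_{H\cap E}|\lambda|^2\,dm+\frac CT\int_H\sigma\,dm
 \le4n+\frac CT\int_H\sigma\,dm .
\end{align*}
Since $m(H)\le A(s)-A(s-T)$, Lemma~\ref{lem:sigma} completes the proof.
\end{proof}

The error in~\eqref{eq:perimeter} involves the area that we want to bound. An iteration of De Giorgi type, starting from~\eqref{eq:start}, removes this dependence.

\begin{proposition}[Area of the envelope]\label{prop:area}
There is a level $s_*\in[-Cn\delta_n,0]$ such that
\[
 A(s_*)\le\Bigl(\frac4\pi+C\delta_n\Bigr)n^2 .
\]
\end{proposition}
\begin{proof}
Put $y(s)=\sqrt{4\pi A(s)}-4n$. The function $A$ is nondecreasing. The isoperimetric inequality and~\eqref{eq:perimeter} therefore give
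\begin{equation}\label{eq:recursion}
 y(s-T)\le\frac{C_2}T\Bigl(\bigl(A(s)-A(s-T)\bigr)\,n\log n\Bigr)^{1/2}
 \qquad(s\le0,\ T>0).
\end{equation}
Suppose that $s\le0$ and $y(s)\le Y$ for some $Y>0$, and take
\[
 T=T(Y):=2C_2\bigl((1+n/Y)\,n\log n\bigr)^{1/2}.
\]
We claim that $y(s-T)\le Y/2$. This is clear if $y(s-T)\le0$. Otherwise,
\[
 A(s)-A(s-T)\le\frac{(4n+Y)^2-(4n)^2}{4\pi}\le Y^2(1+n/Y),
\]
and the claim follows from~\eqref{eq:recursion}.

By~\eqref{eq:start}, there is a positive integer $J\le C\log n$ with $y(0)\le2^Jn\delta_n$. Apply the claim with $Y=2^jn\delta_n$ for $j=J,J-1,\ldots,1$. We reach a level $s_*\le0$ with $y(s_*)\le n\delta_n$, which gives the stated area bound. Since $n\log n=n^2\delta_n^3$,
\[
 |s_*|=\sum_{j=1}^JT(2^jn\delta_n)
 \le Cn\delta_n^{3/2}\sum_{j=1}^J\bigl(1+(2^j\delta_n)^{-1/2}\bigr)
 \le Cn\delta_n\bigl(\delta_n^{1/2}\log n+1\bigr)\le Cn\delta_n .\qedhere
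\]
\end{proof}

\section{Phase averaging: density one half}\label{sec:half}
We now compare the lemniscate with the envelope. A displacement by $it/\lambda$ rotates $\beta$ through an angle close to $t$ and almost preserves area. By Proposition~\ref{prop:phase}, only about half of the angles can occur in $\Om_p$. For $V\subset\C$, let $V^+$ be the set of points at distance at most $2\pi$ from $V$.

\begin{proposition}[Half density]\label{prop:half}
Let $0<\kappa\le\kappa_0$ and $s\le0$. For every measurable $V\subset\C$,
\begin{equation}\label{eq:half}
 m(\Om_p\cap V)\le\Bigl(\frac12+C\kappa\Bigr)m(S_s\cap V^+)
 +Cn\Bigl(|s|+\frac{\log n}{\kappa^2}\Bigr).
\end{equation}
\end{proposition}
\begin{proof}
Let $G_0=\{z\in\Om_p\setminus Z:\sigma(z)<\kappa\}$. The inequalities~\eqref{eq:phase} hold on this open set. For $0\le t\le2\pi$, define
\[
 F_t(z)=z+\frac{it}{\lambda(z)}\qquad(z\in G_0).
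\]
This map is holomorphic and moves each point by at most $2\pi$.

\emph{The maps almost preserve area.}
By~\eqref{eq:basic}, $|F_t'-1|\le2\pi\kappa^2$. Suppose that $F_t(z)=F_t(z')$. Then $|z-z'|\le4\pi\le1/(2\kappa)$, and~\eqref{eq:nearby} gives
\[
 |z-z'|=t\,\frac{|\lambda(z)-\lambda(z')|}{|\lambda(z)\lambda(z')|}\le8\pi\kappa^2|z-z'| .
\]
Hence $z=z'$. Thus $F_t$ is injective, and
\begin{equation}\label{eq:jacobian}
 m(F_t(X))\ge(1-4\pi\kappa^2)\,m(X)\qquad(X\subset G_0\text{ measurable}).
\end{equation}

\emph{Size and phase at the image point.}
Let $\xi=F_t(z)$. From~\eqref{eq:nearby}, Lemma~\ref{lem:tangent} with $w=it$, and~\eqref{eq:phase}, we obtain $\xi\notin Z$ and
\[
 \left|\frac{\lambda(\xi)}{\lambda(z)}-1\right|\le8\pi\kappa^2,\qquad
 \left|\frac{\varphi(\xi)}{\varphi(z)e^{it}}-1\right|\le16\pi^2\kappa^2,\qquad
 |h(\xi)|\le C|\varphi(z)| .
\]
In particular, $\mu(\xi)\ge|\lambda(\xi)|\ge1/2$, so both $|a(\xi)|$ and $b(\xi)$ are at most $C|\varphi(z)|$. Also, $\beta(\xi)e^{-it}=\beta(z)(1+O(\kappa^2))$. Using~\eqref{eq:phase} again, we find positive constants $C_3,C_4$ such that
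\begin{equation}\label{eq:image}
 \Theta(\xi)\le\log|\varphi(z)|+C_3,\qquad
 \Re\bigl(\beta(\xi)e^{-it}\bigr)\le C_4\kappa|\beta(\xi)| .
\end{equation}

\emph{Averaging over the displacement.}
Put $G=\{z\in G_0:\log|\varphi(z)|<s-C_3\}$, and let
\[
 \mathcal W=\bigl\{(\xi,t)\in(S_s\cap V^+)\times[0,2\pi]:
 \lambda(\xi)\ne0,\ \Re(\beta(\xi)e^{-it})\le C_4\kappa|\beta(\xi)|\bigr\}.
\]
By~\eqref{eq:image}, the section of $\mathcal W$ at a fixed $t$ contains $F_t(G\cap V)$. Since $\beta(\xi)\ne0$, the section at a fixed $\xi$ has length at most $\pi+C\kappa$. Fubini's theorem and~\eqref{eq:jacobian} give
\[
 2\pi(1-4\pi\kappa^2)\,m(G\cap V)\le(\pi+C\kappa)\,m(S_s\cap V^+).
\]
This bounds $m(G\cap V)$ by the first term in~\eqref{eq:half}.

\emph{The discarded points.}
Lemma~\ref{lem:sigma} gives $m(\Om_p\setminus G_0)\le Cn\kappa^{-2}\log n$. On $G_0\setminus G$ we have $|\lambda|\ge1$ and, by~\eqref{eq:basic}, $e^{s-C_3}\le|\varphi|\le\sqrt n$. The rational function $\varphi$ takes each value at most $n$ times. The change of variables $u=\varphi(z)$ therefore yields
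\[
 m(G_0\setminus G)\le\int_{G_0\setminus G}\Bigl|\frac{\varphi'}\varphi\Bigr|^2dm
 \le n\int_{e^{s-C_3}\le|u|\le\sqrt n}\frac{dm(u)}{|u|^2}
 =2\pi n\bigl(\tfrac12\log n+|s|+C_3\bigr).
\]
Adding the three estimates proves~\eqref{eq:half}.
\end{proof}

\section{The sharp constant and its consequences}\label{sec:conclusion}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{The upper bound.}
Fix $L\ge0$ and assume~\eqref{eq:normal}. If $\delta_n\le\kappa_0$, apply Proposition~\ref{prop:half} with $V=\C$, $\kappa=\delta_n$, and the level $s_*$ of Proposition~\ref{prop:area}. Since $\delta_n^{-2}\log n=n\delta_n$, we obtain
\[
 m(\Om_p)\le\Bigl(\frac12+C\delta_n\Bigr)\Bigl(\frac4\pi+C\delta_n\Bigr)n^2+C\delta_nn^2 .
\]
Only finitely many degrees have $\delta_n>\kappa_0$, and Lemma~\ref{lem:crude} covers them after the constant is enlarged. Undoing the dilation gives
\begin{equation}\label{eq:stadium}
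 m(\Om_p)\le\Bigl(\frac2\pi+C(L)\,\delta_n\Bigr)n^2\rho_L(p)^2\qquad(n\ge2,\ p\in\Pn).
\end{equation}
The case $L=0$ is the upper bound in~\eqref{eq:main}.

\emph{The model polynomial.}
Let $q_n(z)=z^n-1$. For $r>0$, the point $re^{i\theta}$ lies in $\Om_{q_n}$ exactly when $r^n<2\cos n\theta$. Thus $\Om_{q_n}$ consists of $n$ lobes, which lie in disjoint open sectors of opening $\pi/n$ and radius $2^{1/n}$. The function $\log(2\cos t)$ has mean zero on $(-\pi/2,\pi/2)$, so Jensen's inequality gives
\begin{equation}\label{eq:model-area}
 m(\Om_{q_n})=\frac12\int_{-\pi/2}^{\pi/2}(2\cos t)^{2/n}\,dt\ge\frac\pi2 .
\end{equation}
Put $\gamma=\sin(\pi/(2n))$. A disk $B(c,r)\subset\Om_{q_n}$ lies in one sector, so $r\le\gamma|c|$ and $|c|+r\le2^{1/n}$. Since $2^{1/n}\le1+1/n\le1+\gamma$, it follows that
\begin{equation}\label{eq:model-radius}
 \rho(q_n)\le\frac{2^{1/n}\gamma}{1+\gamma}\le\gamma\le\frac\pi{2n}.
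\end{equation}
Equations~\eqref{eq:model-area} and~\eqref{eq:model-radius} give $K_n\ge2n^2/\pi$.
\end{proof}

For the stability theorem we use the quantitative isoperimetric inequality~\cite{FMP}. It states that, for every planar set $S$ of finite perimeter and finite positive area, some disk $D_S$ of the same area satisfies
\begin{equation}\label{eq:FMP}
 m(S\mathbin\triangle D_S)\le C\,m(S)\Bigl(\frac{\Per(S)}{\sqrt{4\pi m(S)}}-1\Bigr)^{1/2},
\end{equation}
where $C$ is absolute.

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
Take $L=0$, normalize $\rho(p)=1$, and put $\eta=\varepsilon+\delta_n$. If $\eta$ exceeds a fixed positive constant, the conclusion holds for any disk of the stated radius, because $m(\Om_p)\le Cn^2$. We may therefore assume that $\eta$ is small, and in particular that $\delta_n\le\kappa_0$.

For $t\in[s_*-n\delta_n,s_*]$, Propositions~\ref{prop:area} and~\ref{prop:half} give
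\begin{equation}\label{eq:local-half}
 m(\Om_p\cap V)\le\tfrac12m(S_t\cap V^+)+C\delta_nn^2
\end{equation}
for every measurable $V$. Taking $V=\C$ and using the hypothesis, we find $|A(t)-4n^2/\pi|\le C\eta n^2$ throughout this interval. Proposition~\ref{prop:perimeter}, with $s=s_*$ and $T=n\delta_n$, now provides a level $t$ in the interval for which
\[
 \Per(S_t)\le4n+Cn\sqrt{\delta_n\eta}\le4n+C\eta n .
\]
Apply~\eqref{eq:FMP} to $S_t$, and replace the resulting disk by the concentric disk $D$ of radius $2n/\pi$. Then $m(S_t\mathbin\triangle D)\le C\sqrt\eta\,n^2$.

Let $V$ be convex, and let $V_1$ be either $V$ or $\C\setminus V$. Every point of $D\cap(V_1^+\setminus V_1)$ is within $2\pi$ of $\partial V\cap D'$, where $D'$ is the concentric disk of radius $2n/\pi+7$. The set $\partial V\cap D'$ lies on the boundary of the convex set $V\cap D'$, which has length at most $Cn$. Hence $m(D\cap(V_1^+\setminus V_1))\le Cn$, and~\eqref{eq:local-half} gives
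\[
 m(\Om_p\cap V_1)\le\tfrac12m(D\cap V_1)+C\sqrt\eta\,n^2 .
\]
The choice $V_1=V$ is the required upper bound. For the lower bound, subtract the inequality with $V_1=\C\setminus V$ from $m(\Om_p)\ge\frac12m(D)-\varepsilon n^2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:consequences}]
(a) For $L>0$, a stadium of radius $r$ contains an open rectangle with sides $2r$ and $Lr$. Domain monotonicity gives
\[
 \Lambda(p)\le\Bigl(\frac{\pi^2}4+\frac{\pi^2}{L^2}\Bigr)\rho_L(p)^{-2}.
\]
Multiply by~\eqref{eq:stadium}, let $n\to\infty$, and then let $L\to\infty$. This shows that the upper limit is at most $\pi/2$. For $q_n$, Wirtinger's inequality on the circular arcs of each sector gives $\Lambda(q_n)\ge2^{-2/n}n^2$. With~\eqref{eq:model-area}, this supplies the matching lower limit.

(b) For monic $p$, the set $\{|p|\le t\}$ has capacity $t^{1/n}$, so its area is at most $\pi t^{2/n}$. Put $\kappa=(\rho(p)^2n\log n)^{1/3}$ and $L=0$. If $\kappa>\kappa_0$, the claim follows from $m(\Om_p)\le\pi$. Otherwise, apply Proposition~\ref{prop:half} to the polynomial $p(\rho(p)z)$, with $s=0$ and $V=\C$. Using the inclusion in~\eqref{eq:start} and scaling back, we obtain
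\[
 m(\Om_p)\le\Bigl(\frac12+C\kappa\Bigr)\pi e^{4/n}+\frac{C\rho(p)^2n\log n}{\kappa^2}
 \le\frac\pi2+C\kappa+\frac Cn .
\]
By~\eqref{eq:model-area} and~\eqref{eq:model-radius}, the polynomials $q_n$ show that $\pi/2$ cannot be decreased.
\end{proof}

Three sharp estimates determine the constant $2/\pi$: the width of a negative strip of the exponential tangent, the flux of the critical points, and the isoperimetric inequality. The polynomial $z^n-1$ attains all three asymptotically, and its strips have the largest density that phase averaging allows.

\section*{Declarations}
\noindent\textit{Verification scope.}
The proofs have not been checked in a proof assistant. Beyond textbook analysis, they use the inequalities of Pommerenke and P\'olya stated in the proof of Lemma~\ref{lem:crude} and, for Theorem~\ref{thm:stability} only, inequality~\eqref{eq:FMP}. No theorem of~\cite{GQ} or~\cite{KLR} is assumed.

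\end{document}
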